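\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\THH}{THH}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\KUhat}{\widehat{KU}_2}

\begin{document}

\title[Line bundles and the center of mod $2$ $K$-theory]
{Line bundles and the topological Hochschild cohomology of mod $2$ $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baker and Lazarev that the topological
Hochschild cohomology of $KU/2$ over the sphere spectrum is the $2$-adic
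$K$-theory spectrum $\KUhat$. The Hochschild cohomology is reduced modulo~$2$
before it is computed, and the computation then becomes a tensor-Hom adjunction.
Two facts about $K$-theory are needed, and we prove both using line bundles, on
$\RP^3$ and on $\CP^\infty$ respectively. The argument applies to every
$KU$-algebra structure on $KU/2$. It uses no Morita theory, power operations or
Hochschild spectral sequences.
\end{abstract}

\maketitle

\section*{Introduction}

Topological Hochschild cohomology is the derived center of a ring spectrum, and
it may have characteristic zero even when the ring spectrum does not. The basic
example is $K(1)=KU/2$. Baker and Lazarev showed that this is a topological
Azumaya algebra over $\KUhat$, and proved in \cite[theorem~3.1]{BL} that
\[
\THH(KU/2,KU/2)\simeq\KUhat .
\]
The purpose of this paper is to give an elementary proof of their theorem.

The original proof has two halves. Over the ground ring $\KUhat$ it combines a
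generalized Morita theorem with Strickland's formula \cite{Str} for the commutator
in $KU/2$, which rests on power operations. To pass to the sphere spectrum it uses
Nassau's presentation \cite{Nas} of the algebra $K(1)_*K(1)^\op$, determines the
map from this algebra to its analogue over $\KUhat$, and compares two
$\mathrm{Ext}$ spectral sequences. Angeltveit \cite{Ang} obtained much more general
results on regular quotients and Morava $K$-theories. He extends the Morita argument,
and also reads off the hidden extensions in the Hochschild spectral sequence from
the $A_\infty$ structure. His change of ground ring is again a comparison of
spectral sequences.

Our approach treats both ground rings at once. Write $K=KU/2$. The action map
identifies the cofibre of $2$ on the bimodule $K$ with the bimodule $\F_{KU}(K,K)$,
and maps into a function object can be computed by adjunction. This gives
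\[
\THH(K,K)/2\;\simeq\;\F_{K\wedge K^\op}(K,\F_{KU}(K,K))
\;\simeq\;\F_{K\wedge KU}(K,K)\;\simeq\;K,
\]
and the theorem follows because $\THH(K,K)$ is $2$-complete. The first equivalence
needs only that $K$ is not homotopy commutative, and the last needs only that
$K_0(KU)$ is a Boolean ring. We never have to calculate $K_*K^\op$, any higher
$\mathrm{Ext}$ group or any extension.

Both of these facts are classical. We include short proofs, so that nothing is
assumed beyond textbook $K$-theory \cite{Adams} and the formal properties of
module spectra \cite{EKMM}. The noncommutativity is due to Araki and Toda \cite{AT}.
Our proof sets the additivity of squaring against the multiplicative group law, in
the spirit of W\"urgler's work \cite{Wur} on commutative ring spectra of
characteristic~$2$. The Boolean property follows from the work of Adams, Harris and
Switzer \cite{AHS}, and our proof passes through a weak form of Snaith's theorem
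\cite{Sn}. The idea that such \'etaleness makes the ground ring irrelevant is present
in \cite{BL,Ang}; see also \cite{McCS,Hor}. Finally, the adjunction above is a derived
form of the calculation of the centralizer of $A\otimes1$ in $A\otimes A^\op$ for an
ordinary Azumaya algebra $A$, cf.~\cite{AG}. What we contribute is the direct route
through these ideas.

\subsection*{Notation and conventions}

We use the $\bS$-modules of \cite{EKMM}. All smash products and function objects are
derived, and they are taken over $\bS$ when no subscript appears. The cofibre of
multiplication by $2$ on $X$ is written $X/2$. For an algebra $A$ over a commutative
$\bS$-algebra $k$ we set
\[
\THH_k(A,A)=\F_{A\wedge_kA^\op}(A,A),\qquad \THH=\THH_{\bS}.
\]

Throughout, $R$ denotes either $KU$ or $\KUhat$, and $v\in\pi_2R$ is the Bott element.
There is a cofibre sequence of $R$-modules
\begin{equation}\label{eqn:cof}
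R\xrightarrow{\;2\;}R\xrightarrow{\;\rho\;}K\xrightarrow{\;\beta\;}\Sigma R,
\end{equation}
and $K_*=\bF_2[v,v^{-1}]$. As in \cite{BL}, we regard $K$ as an $R$-algebra with
unit $\rho$. Such structures exist by \cite{Laz} or \cite[\S3]{Ang}, and we fix an
arbitrary one. A vector bundle and its class in $K$-theory are denoted by the same
symbol.

\section{The Azumaya property}\label{sec:Azumaya}

In this section we study the action map
\[
\mu\colon K\wedge_RK^\op\lra\F_R(K,K).
\]
This is the map of $R$-algebras given informally by
$a\wedge b\mapsto(x\mapsto axb)$. We start from the fact that $\RP^3=SO(3)$ is a group.

\begin{lem}\label{lem:noncomm}
The ring spectrum $K$ is not homotopy commutative.
\end{lem}

\begin{proof}
Write $H^*(\RP^3;\bF_2)=\bF_2[\alpha]/(\alpha^4)$. The Atiyah--Hirzebruch spectral
sequence for $K^*(\RP^3)$ collapses, since the only possible differential starts on
$H^0$, which splits off. Choose $a\in K^1(\RP^3)$ detected by $\alpha$. By
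multiplicativity, $1,a,a^2,a^3$ is a $K^*$-basis and $a^4=0$.

Let $\lambda$ be the complexification of the tautological real line bundle. The class
$\lambda-1$ is nonzero in $\widetilde K^0(\RP^3)$, because $c_1(\lambda)$ reduces to
$\alpha^2$ modulo~$2$. This group has order~$2$, so
\[
\lambda=1+va^2 .
\]
Let $m\colon\RP^3\times\RP^3\lra\RP^3$ be the group law, and use subscripts for
pullbacks along the two projections. Real line bundles are classified by $w_1$ and
$m^*\alpha=\alpha_1+\alpha_2$, so $m^*\lambda=\lambda_1\lambda_2$. Therefore
\begin{equation}\label{eqn:square}
(m^*a)^2=a_1^2+a_2^2+va_1^2a_2^2 .
\end{equation}

Since $K^*$ is a graded field, the K\"unneth theorem shows that the monomials
$a_1^ia_2^j$ with $0\leq i,j\leq3$ form a $K^*$-basis of $K^*(\RP^3\times\RP^3)$.
The class $m^*a$ has odd degree, so it involves only monomials with $i+j$ odd. If $K$
were homotopy commutative, then squaring would be additive, and each of these monomials
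other than $a_1$ and $a_2$ would have square zero. Thus $(m^*a)^2$ would be a linear
combination of $a_1^2$ and $a_2^2$, contradicting~\eqref{eqn:square}.
\end{proof}

\begin{prop}\label{prop:mu}
The map $\mu$ is a weak equivalence.
\end{prop}

\begin{proof}
By \eqref{eqn:cof}, the source and target of $\mu$ are the cofibre and the fibre of
$2\colon K\lra K$. So all of their homotopy groups have order~$2$, and by Bott
periodicity it suffices to see that $\mu_*$ is nonzero on $\pi_0$ and $\pi_1$. For
$\pi_0$ this holds because $\mu$ is unital.

The inclusions $i_1,i_2\colon K\lra K\wedge_RK^\op$ of the two factors agree on the
unit. Hence $i_1-i_2=\tau\circ\beta$ for some $\tau\in\pi_1(K\wedge_RK^\op)$. The maps
$\mu\circ i_1$ and $\mu\circ i_2$ are adjoint to the product of $K$ and its opposite,
and these differ by Lemma~\ref{lem:noncomm}. Therefore $\mu_*\tau\neq0$.
\end{proof}

\section{The mod $2$ $K$-homology of $KU$}\label{sec:Boolean}

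Next we consider the $\bS$-algebra $B=K\wedge R$ and the map of $\bS$-algebras
\[
\varepsilon\colon B\lra K\wedge_RR=K,
\]
through which $K$ is a $B$-module. Recall that a ring is \emph{Boolean} if all its
elements are idempotent. Such a ring is commutative and every module over it is flat.

\begin{lem}\label{lem:Boolean}
We have $B_*=B_0[v,v^{-1}]$, and the ring $B_0$ is Boolean.
\end{lem}

\begin{proof}
The map $KU\lra R$ is an equivalence modulo~$2$, so $B_*=K_*(KU)$. Let $L$ be the
tautological line bundle on $\CP^\infty$. Then $K_*(\CP^\infty)$ is free over $K_*$ on
classes of degree~$0$ dual to the powers of $L-1$. The product on $\CP^\infty$ pulls
$L$ back to $L_1L_2$, so each $L^n$ is a map of ring spectra
$\Sigma^\infty\CP^\infty_+\lra KU$. Pairing with these classes gives a ring homomorphism
\[
K_0(\CP^\infty)\lra\prod_{n\geq0}\bF_2;\qquad b\longmapsto(\langle b,L^n\rangle)_{n\geq0}.
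\]
It is injective, since the powers of $L$ and the powers of $L-1$ have the same span.
Hence $K_0(\CP^\infty)$ is Boolean. It remains to show that the image $I_*$ of the
$K_*$-algebra map $L_*\colon K_*(\CP^\infty)\lra K_*(KU)$ is all of $K_*(KU)$.

Let $\xi\colon\Sigma^\infty BU\lra KU$ be the universal virtual bundle of rank~$0$. By
the splitting principle, $K_*(BU)$ is the union of the images of the groups
$K_*((\CP^\infty)^r)$. On $(\CP^\infty)^r$ the class $\xi$ becomes
$L_1+\dots+L_r-r$. Each $L_i$ factors through $L$, and so does the trivial line bundle.
Thus the image of $\xi_*$ lies in $I_*$.

Restricting $\xi$ to $S^2\subset BU$, we find that $I_2$ contains the image $w$ of the
Bott element under the Hurewicz map $\pi_2KU\lra K_2(KU)$. Then $v^{-1}w\in I_0$ is
idempotent, and it is invertible in $B_0$, so $w=v$. By Bott periodicity, $KU$ is the
telescope of the spectra $\Sigma^{-2n}\Sigma^\infty BU$, which map to it by the classes
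$v^{-n}\xi$. So every element of $K_*(KU)$ has the form
$w^{-n}\xi_*(y)=v^{-n}\xi_*(y)$, and therefore lies in $I_*$.
\end{proof}

\begin{prop}\label{prop:B}
There is a weak equivalence $\F_B(K,K)\simeq K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Boolean}, $K_*$ is flat over $B_*$. It is also a quotient ring of
$B_*$ via $\varepsilon_*$. The K\"unneth theorem \cite[theorem~IV.4.1]{EKMM} therefore gives
\[
\pi_*(K\wedge_BK)\cong K_*\otimes_{B_*}K_*\cong K_*,
\]
so that multiplication $K\wedge_BK\lra K$ is a weak equivalence of left $K$-modules.
Hence $\F_B(K,K)\simeq\F_K(K\wedge_BK,K)\simeq K$.
\end{proof}

\section{Topological Hochschild cohomology of $KU/2$}\label{sec:THH}

We can now prove the theorem. The action of $R$ on $K$ and restriction of scalars give
maps of $\bS$-algebras $R\lra\THH_R(K,K)\lra\THH(K,K)$.

\begin{theorem}\label{thm:main}
For $k=R$ and for $k=\bS$, the canonical map $\eta\colon R\lra\THH_k(K,K)$ is a
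$2$-completion. In particular
\[
\THH(K,K)\simeq\THH_R(K,K)\simeq\KUhat,
\]
and when $R=\KUhat$ the maps $\eta$ are weak equivalences of $\bS$-algebras.
\end{theorem}

\begin{proof}
Put $A=K\wedge_kK^\op$ and $T=\F_A(K,K)$. We must show that $T$ is $2$-complete and
that $\eta$ is an equivalence modulo~$2$.

If $X$ is a spectrum with $X/2\simeq*$, then $K\wedge X\simeq R\wedge X/2\simeq*$, and so
$\F(X,T)\simeq\F_A(K\wedge X,K)\simeq*$. This says that $T$ is $2$-complete.

Since $\mu$ is a map of $R$-algebras, restriction along the inclusion
$i_1\colon K\lra K\wedge_RK^\op$ makes it a map of $K$-bimodules, and hence of $A$-modules.
On the source, $K$ acts from both sides on the first factor only. The second factor is
just the $R$-module $R/2$, so the source is the $A$-module $K/2$. On the target, the
action is the usual one on maps between left $K$-modules, $(afb)(x)=af(bx)$.

For a $K$-bimodule $N$ and $(K,R)$-bimodules $U$ and $V$, all over $k$, we have the
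tensor-Hom adjunction
\[
\F_A(N,\F_R(U,V))\simeq\F_{K\wedge_kR}(N\wedge_KU,V).
\]
Taking $N=U=V=K$ and using Proposition~\ref{prop:mu}, we obtain
\begin{equation}\label{eqn:chain}
T/2\simeq\F_A(K,K/2)\simeq\F_A(K,\F_R(K,K))\simeq\F_{K\wedge_kR}(K,K)\simeq K.
\end{equation}
The last step is immediate for $k=R$, and is Proposition~\ref{prop:B} for $k=\bS$.

Thus $\pi_*(T/2)$, like $\pi_*(R/2)$, has order~$2$ in even degrees and vanishes in odd
degrees. The forgetful map $T\lra\F_K(K,K)\simeq K$ sends $\eta_*(v^n)$ to $v^n$, which
is not divisible by $2$ in $K_*$. So $\eta_*(v^n)$ is not divisible by $2$ in $\pi_*T$,
and has nonzero image in $\pi_{2n}(T/2)$. It follows that $R/2\lra T/2$ is a weak
equivalence.
\end{proof}

\begin{rem}\label{rem:Azumaya}
We have also recovered the statement that $K$ is a topological Azumaya algebra over
$R=\KUhat$, in the form of the three conditions of \cite[proposition~2.3]{BL}. Indeed,
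$K$ is a finite $R$-module, $R$ is $K$-local because it is $2$-complete, and $\mu$ is a
weak equivalence. It is nontrivial by the argument of \cite[remark~2.16]{BL}: if
$K\simeq\F_R(M,M)$ as $R$-algebras, then $M$ is a nonempty wedge of suspensions of $K$,
so $\F_R(K,K)$ is a retract of $K$. This is impossible since $\pi_1\F_R(K,K)\neq0$.

Some care is needed with other versions of the definition, cf.~\cite{BRS}. In particular,
$K$ is not a retract of a finite cell $K\wedge_RK^\op$-module, as
\cite[definition~2.1]{BL} would require, since $\THH_R(K,K)$ would then be annihilated
by a power of~$2$. No finiteness of this kind was used above.
\end{rem}

\section{Future directions}\label{sec:Future}

The middle steps of \eqref{eqn:chain} are formal. They show that whenever $E$ is a
commutative $\bS$-algebra and $C$ is an $E$-algebra, finite as a module, whose action
map is a weak equivalence, we have
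\[
\THH(C,C)\wedge_EC\simeq\F_{C\wedge E}(C,C).
\]
The essential use of the prime $2$ is in Lemma~\ref{lem:noncomm}. At an odd prime the
quotient $KU/p$ has both commutative and noncommutative products, and Angeltveit \cite{Ang}
shows that its center does depend on the chosen structure.

Our proof, like that of \cite{BL}, starts from an algebra structure over $KU$, although
$\THH(K,K)$ depends only on the underlying $\bS$-algebra. This suggests the following.

\begin{prob}
Starting only from an $\bS$-algebra structure on the spectrum $KU/2$, give an equally
direct calculation of its topological Hochschild cohomology.
\end{prob}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Stable homotopy and generalised homology},
University of Chicago Press (1974).

\bibitem{AHS} J.~F. Adams, A.~S. Harris and R.~M. Switzer, \emph{Hopf algebras of
cooperations for real and complex $K$-theory}, Proc. London Math. Soc. (3) 23 (1971), 385--408.

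\bibitem{Ang} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of
$A_\infty$ ring spectra}, Geom. Topol. 12 (2008), 987--1032.

\bibitem{AT} S. Araki and H. Toda, \emph{Multiplicative structures in mod $q$ cohomology
theories I, II}, Osaka J. Math. 2 (1965), 71--115; 3 (1966), 81--120.

\bibitem{AG} M. Auslander and O. Goldman, \emph{The Brauer group of a commutative ring},
Trans. Amer. Math. Soc. 97 (1960), 367--409.

\bibitem{BL} A. Baker and A. Lazarev, \emph{Topological Hochschild cohomology and
generalized Morita equivalence}, Algebr. Geom. Topol. 4 (2004), 623--645.

\bibitem{BRS} A. Baker, B. Richter and M. Szymik, \emph{Brauer groups for commutative
$S$-algebras}, J. Pure Appl. Algebra 216 (2012), 2361--2376.

\bibitem{EKMM} A.~D. Elmendorf, I. Kriz, M.~A. Mandell and J.~P. May, \emph{Rings, modules,
and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc. (1997).

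\bibitem{Hor} G. Horel, \emph{Higher Hochschild cohomology of the Lubin--Tate ring
spectrum}, Algebr. Geom. Topol. 15 (2015), 3215--3252.

\bibitem{Laz} A. Lazarev, \emph{Towers of $MU$-algebras and the generalized Hopkins--Miller
theorem}, Proc. London Math. Soc. (3) 87 (2003), 498--522.

\bibitem{McCS} J.~E. McClure and R.~E. Staffeldt, \emph{On the topological Hochschild
homology of $bu$, I}, Amer. J. Math. 115 (1993), 1--45.

\bibitem{Nas} C. Nassau, \emph{On the structure of $P(n)_*P(n)$ for $p=2$},
Trans. Amer. Math. Soc. 354 (2002), 1749--1757.

\bibitem{Sn} V. Snaith, \emph{Localized stable homotopy of some classifying spaces},
Math. Proc. Cambridge Philos. Soc. 89 (1981), 325--330.

\bibitem{Str} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc.
351 (1999), 2569--2606.

\bibitem{Wur} U. W\"urgler, \emph{Commutative ring-spectra of characteristic $2$},
Comment. Math. Helv. 61 (1986), 33--45.

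\end{thebibliography}

\end{document}
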